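\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\epw}{e_{\mathrm{pw}}}
\newcommand{\LR}{\textsc{Line Realization}}
\DeclareMathOperator{\key}{key}
\newcommand{\problem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\linewidth}\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\medskip}

\begin{document}
\title{The Exponent of Upward and Rectilinear Planarity Testing on Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Exponent of Upward and Rectilinear Planarity Testing}
\institute{}
\maketitle

\begin{abstract}
Upward and rectilinear planarity can be tested in time $n^{\Oh(k)}$ on graphs of treewidth $k$, and Jansen et al.\ proved that both problems are W[1]-hard in $k$. We give algorithms and conditional lower bounds whose exponents differ by a term that vanishes as $k$ grows. Both problems can be solved in time $\Oh(n^{k-1+\delta_k+\varepsilon})$ with $\delta_k\to0$, and in time $\Oh(n\log^2n)$ for $k=2$, where the best known bound was quadratic. For no $k\ge3$ can they be solved in time $\Oh(n^{k-1-\varepsilon})$, unless the primal pathwidth SETH fails. For pathwidth we prove, without any hypothesis, that the leading coefficient of the exponent equals that of satisfiability. Finally, both problems are XNLP-complete parameterized by pathwidth and XALP-complete parameterized by treewidth.
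\end{abstract}

\section{Introduction}

Whether a graph can be drawn without crossings is decidable in linear time~\cite{HT74}. The question becomes much harder once the drawing must also respect directions, and we study two classical instances of this. \emph{Upward planarity testing} asks for a planar drawing of a directed acyclic graph in which every edge rises monotonically from its tail to its head. \emph{Rectilinear planarity testing} asks for a planar drawing of an undirected graph in which every edge is one horizontal or vertical segment.

In both cases a drawing exists exactly if the angles at the vertices can be distributed so that every face closes up. For a fixed embedding this is a flow problem~\cite{BDLM94,Tam87}. When the embedding may be chosen, both problems are NP-complete~\cite{GT01}.

Small treewidth helps. For treewidth two, both problems can be solved in time $\Oh(n^2)$~\cite{C22b,DKLO23}. Ortali~\cite{Ort26} recently improved this for rectilinear planarity of series-parallel graphs with $o(\log n)$ vertices of degree four. For treewidth $k$, Di Giacomo et al.~\cite{DLM22} test rectilinear planarity in time $k^{\Oh(k)}n^{k+1}\log n$, and Chaplick et al.~\cite{C22a} test upward planarity in time $n^{\Oh(k)}$. Jansen, Khazaliya, Kindermann, Liotta, Montecchiani, and Simonov~\cite{J23} proved that both problems are W[1]-hard in $k$, excluded time $f(k)n^{o(k)}$ under the Exponential Time Hypothesis (ETH), and asked about XNLP-completeness. Bodlaender and Szil\'agyi~\cite{BS24} then showed that \textsc{Circulating Orientation}, an intermediate problem in that proof, is XALP-complete parameterized by outerplanarity.

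These results leave the exponent undetermined. Moreover, refutations of ETH have since been announced (see~\cite{K26}), which would void the lower bound on the exponent in~\cite{J23}. We therefore compare the two problems directly with satisfiability. Let $\sigma\le1$ be the infimum of all $c$ such that satisfiability of a CNF formula $F$, given with a path decomposition of width $w$ of its primal graph, can be decided in time $2^{cw}|F|^{\Oh(1)}$. Lampis's \emph{primal pathwidth SETH}~\cite{Lam25} is equivalent to $\sigma=1$. It follows from the assumption that formulas with $N$ variables and clauses of unbounded size cannot be solved in time $(2-\varepsilon)^N|F|^{\Oh(1)}$ for any $\varepsilon>0$. The announced refutations are not known to rule out this assumption~\cite{K26}.

Fix either of the two problems. Let $e(k)$ be the infimum of all $c$ such that it can be solved in time $\Oh(n^c)$ on $n$-vertex graphs of treewidth at most $k$, and define $\epw(k)$ in the same way for pathwidth. Let $\omega$ be the exponent of matrix multiplication. Our main result is the following.

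\begin{theorem}\label{th:main}
For upward and for rectilinear planarity testing, and for every $k\ge2$,
\[ \sigma\cdot(k-1)\ \le\ e(k)\ \le\ k-1+\delta_k , \]
where $\delta_2=0$, $\delta_3=1$, $\delta_k\le\omega-2$ for $k\ge4$, and $\lim_{k\to\infty}\delta_k=0$. For $k=2$ both problems can be solved in time $\Oh(n\log^2n)$. The lower bound holds already for maximum degree four.
\end{theorem}

Under the primal pathwidth SETH we thus have $e(k)=k-1+o(1)$. If in addition $\omega=2$, then $e(k)=k-1$ for all $k\ge2$ other than $3$. The next theorem shows that for pathwidth the hypothesis cannot be avoided, and it answers the question of Jansen et al.

\begin{theorem}\label{th:classes}
For both problems, $\lim_{k\to\infty}\epw(k)/k=\sigma$. Both are XNLP-complete parameterized by pathwidth and XALP-complete parameterized by treewidth.
\end{theorem}

Several ingredients come from earlier work. Our reduction uses variants of the \emph{tendrils} of Garg and Tamassia~\cite{GT01}, whose flips encode edge orientations as in~\cite{J23}. Packing Boolean variables into a few numbers follows Lampis's lower bounds for other XNLP-complete problems~\cite{Lam25}. The XALP-hardness is to be expected from~\cite{BS24,J23}, although we prove it directly. Our algorithm builds on spirality~\cite{DLV98,DGL09}, on the orthogonal sketches of~\cite{DLM22}, and on the treatment of SPQR-trees and parallel components in~\cite{C22a}. Matrix multiplication on planar decompositions goes back to Dorn~\cite{Dorn06}.

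Section~\ref{sec:prelim} fixes the terminology, Section~\ref{sec:overview} explains the proofs, and Section~\ref{sec:concl} lists what remains open. Statements marked with $\star$ are proved in full in the appendix.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple. Since components can be tested separately, inputs are connected and have at least one edge unless stated otherwise. Every argument applies to both problems unless we distinguish them. The \emph{boundary} $\partial A$ of an edge set $A$ consists of the vertices incident both to $A$ and to an edge outside $A$.

\paragraph{Shapes.}
A \emph{dart} $d$ is an edge viewed as leaving one of its ends, and $\bar d$ is the opposite dart. A \emph{shape} of $G$ consists of a cyclic order of the darts at each vertex and an \emph{angle} for each \emph{corner}, that is, for each pair $(d,d')$ of consecutive darts. The angles at each vertex sum to $4$, and they must be admissible in the following sense.
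\begin{itemize}
\item In the rectilinear case, every angle is in $\{1,2,3,4\}$.
\item In the upward case, the angle is $2$ if one of the two edges is incoming and the other is outgoing. Otherwise it is $0$ (small) or $4$ (large).
\end{itemize}
A \emph{face} is a cyclic sequence of distinct darts $d_1,d_2,\dots$ in which each $(\bar d_i,d_{i+1})$ is a corner. A \emph{segment} is a linear sequence of consecutive darts of a face, none repeated. The \emph{turn} of a corner is $2$ minus its angle. The turn of a face or segment is the sum of the turns of the corners between its darts. A shape is \emph{valid} if one face, the \emph{outer face}, has turn $-4$ and all others have turn $4$.

\begin{proposition}[\cite{BDLM94,DGL09,Tam87,VW85}]\label{prop:shape}
Every upward (rectilinear) planar drawing of $G$ induces a valid shape, and every valid shape is induced by such a drawing.
\end{proposition}

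The cited statements assume that the cyclic orders are planar. This is automatic, because in every shape
\begin{equation}\label{eq:total}
\text{the turns of all faces sum to } 4|E(G)|-4|V(G)|,
\end{equation}
so validity implies Euler's formula. The turn of a path or cycle in a drawing is the sum, over its inner vertices, of $2$ minus the total angle on its left. Reversal negates the turn. Every cycle has turn $\pm4$, by Proposition~\ref{prop:shape} applied to its subdrawing.

\paragraph{Problems and classes.}
Our reductions pass through the following problem, studied by Saxe~\cite{Saxe79}. On plane graphs it is the dual of \textsc{Circulating Orientation}.

\problem{Line Realization}{A graph $H$ and lengths $\ell\colon E(H)\to\Z_{\ge0}$.}{Is there a \emph{realization}, that is, a map $x\colon V(H)\to\Z$ with $|x(u)-x(v)|=\ell(uv)$ for every edge $uv$?}

XNLP is the class of problems solvable nondeterministically in time $f(k)n^{\Oh(1)}$ and space $f(k)\log n$. XALP additionally allows a stack that is not charged to the space. Hardness refers to reductions using space $f(k)+\Oh(\log n)$, and as usual a decomposition is part of the input. \textsc{Binary CSP} asks for values of variables from given finite domains that avoid a list of forbidden pairs. It is XNLP-complete parameterized by the pathwidth of its constraint graph~\cite{BGNS21} and XALP-complete parameterized by the treewidth~\cite{BGJPP22}.

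\paragraph{Matrix multiplication.}
Let $\omega(1,1,r)$ be the exponent of multiplying an $s\times s$ matrix by an $s\times s^r$ matrix. It is invariant under permuting the three dimensions, and $r+1\le\omega(1,1,r)\le r+\omega-1$ for $r\ge1$. Lotti and Romani~\cite{LR83} proved that $\omega(1,1,r)-r\to1$ as $r\to\infty$. For $k\ge4$ we put
\[ r_k=\max\{1,\lfloor k/30\rfloor-4\},\qquad \delta_k=\omega(1,1,r_k)-r_k-1 . \]
These numbers have the properties stated in Theorem~\ref{th:main}.

\section{Overview}\label{sec:overview}

\subsection{Hardness of \LR}

A path with edge lengths $2,4,\dots,2^b$ has $2^b$ realizations up to translation, and they can be told apart by the difference between its ends. Such a path therefore stores $b$ bits. A column of a grid with $k$ rows has $k-1$ edges, so after subdivision it stores $(k-1)b$ bits. We scale these lengths and perturb them by $\pm1$ according to a clause. The perturbation shifts the bottom of the column by the number of true literals minus the number of false ones, and a short path in the last row restricts this shift.

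\begin{lemma}[$\star$]\label{lem:sat}
Fix $k\ge3$. Given a CNF formula $F$ with a path decomposition of width $w$, one can compute in polynomial time an equivalent instance $(H,\ell)$ of \LR\ in which $H$ is a subdivision of a grid with $k$ rows and all lengths are at most $2^{w/(k-1)}|F|^{\Oh(1)}$.
\end{lemma}

\subsection{From \LR\ to planarity testing problems}

A tendril of order $m$ is a strip that is forced to wind $m$ times, either to the left or to the right. It has $\Oh(m+1)$ vertices, maximum degree four, and two \emph{poles} of degree one. It also has a path decomposition of width two with the poles in the first and the last bag.

\begin{lemma}[$\star$]\label{lem:tendril}
Let $(H,\ell)$ be an instance of \LR\ in which $H$ is rectilinear planar (is oriented as an upward planar digraph). Replace every edge $e$ by the tendril of order $4|E(H)|\ell(e)$. The resulting graph $G$ is rectilinear (upward) planar if and only if $(H,\ell)$ has a realization.
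\end{lemma}

This gives the lower bound of Theorem~\ref{th:main}. For $k=2$ it is trivial, as the input must be read. For $k\ge3$ take $H$ from Lemma~\ref{lem:sat}. It is rectilinear planar. Directing its edges rightwards and downwards and rotating the picture shows that it also has an upward planar orientation. The graph $G$ has maximum degree four and $n\le2^{w/(k-1)}|F|^{\Oh(1)}$ vertices.

Each edge of the grid becomes a chain of tendrils, which has a path decomposition of width two leading from one end to the other. Add the first end to all its bags and attach it to a path decomposition of width $k$ of the grid. This shows that $G$ has treewidth at most $k$. Inserting the bags of the chain into that path decomposition instead, each extended by a bag of the grid, shows that $G$ has pathwidth at most $k+3$. An $\Oh(n^c)$-time algorithm thus decides $F$ in time $2^{cw/(k-1)}|F|^{\Oh(1)}$, and hence
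\begin{equation}\label{eq:lower}
e(k)\ge\sigma(k-1)\qquad\text{and}\qquad\epw(k+3)\ge\sigma(k-1).
\end{equation}

\subsection{The algorithm}

The reduction stores information in $k-1$ differences between the vertices of a separator. The next two lemmas show that a separator carries only boundedly much information beyond that.

\begin{lemma}[$\star$]\label{lem:potential}
For every valid shape there is a \emph{potential} $\varphi\colon V(G)\to\Z$ such that every segment from $u$ to $v$ has turn within $10$ of $\varphi(v)-\varphi(u)$. In particular, $|\varphi(u)-\varphi(v)|\le10\operatorname{dist}(u,v)$.
\end{lemma}

A corner is \emph{mixed} for an edge set $A$ if exactly one of its two darts belongs to $A$. At a vertex of large degree, an upward drawing can have many mixed corners. We remove them by sorting interchangeable parts of the drawing.

\begin{lemma}[$\star$]\label{lem:mixed}
There is an absolute constant $c_0$ with the following property. If $G$ has a valid shape and its edges are linearly ordered, then $G$ has a valid shape in which every interval $A$ of edges has at most $c_0|\partial A|$ mixed corners.
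\end{lemma}

The lemmas lead to tables of size $\Oh(n^{k-1})$ for separators of size $k$. Filling them naively loses a factor $n$ for the number of bags and another for the extra vertex in a bag. We avoid the first loss by showing that, inside a triconnected component, most bags contain vertices that are close to each other. We avoid almost all of the second loss by rectangular matrix multiplication, which planarity makes applicable.

\begin{lemma}[$\star$]\label{lem:algo}
Both problems can be solved in time $\Oh(n\log^2n)$ on graphs of treewidth at most two, and in time $\Oh(n^{k-1+\delta_k+\varepsilon})$ on graphs of treewidth at most $k$, for all fixed $k\ge3$ and $\varepsilon>0$.
\end{lemma}

Theorem~\ref{th:main} follows from \eqref{eq:lower} and Lemma~\ref{lem:algo}. The same tables can be guessed in small space or encoded in a formula. We use this in Appendix~\ref{app:classes} to prove Theorem~\ref{th:classes}.

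\section{Conclusion}\label{sec:concl}

Under the primal pathwidth SETH, the exponent of both problems on graphs of treewidth $k$ is $k-1+o(1)$. We have not proved that it is exactly $k-1$ for any $k\ge3$. For $k\ge4$ the remaining gap comes only from rectangular matrix multiplication. For $k=3$ a bag may combine four tables, one for each triple of its vertices, and we only know $2\sigma\le e(3)\le3$. It is also open whether $e(k)/k$ tends to $\sigma$ if $\sigma<1$, as $\epw(k)/k$ does.

\appendix

\section{From Satisfiability to \LR}\label{app:sat}

\paragraph{Gadgets.}
Fix $p\ge2$ and $b\ge1$, and let $M=4pb$. A \emph{slot} is a pair $(i,j)\in[p]\times[b]$, and \emph{register} $i$ consists of the slots with first coordinate $i$. For $c\in\{-1,0,1\}^{[p]\times[b]}$, a \emph{$c$-column} is a path with one edge of length $M2^j+c_{ij}$ for each slot, in lexicographic order. It is \emph{plain} if $c=0$. Its \emph{junctions} $0,\dots,p$ are its ends and the vertices between registers.

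Up to translation, a realization of the column is given by its \emph{content} $\xi\in\{\pm1\}^{[p]\times[b]}$, the signs of the increments along its edges. The increment from junction $i-1$ to junction $i$ is
\begin{equation}\label{eq:register}
\textstyle\sum_j\xi_{ij}(M2^j+c_{ij}).
\end{equation}
Note that $\sum_j\xi_{ij}2^j$ determines the content of register $i$.

A \emph{link} between two columns consists of paths $0,\dots,p$, called \emph{rows}, where row $i$ joins the two junctions $i$. We use three kinds.
\begin{itemize}
\item A \emph{copy link} joins a plain column to a $c$-column. Row $i$ has one edge of length $0$ and $q_i$ edges of length $1$, where $q_i$ counts the nonzero entries of $c$ in registers $1,\dots,i$.
\item A \emph{test link} is a copy link with $q_p\ge2$ whose row $p$ has two unit edges fewer.
\item A \emph{release link} for slot $(i,j)$ joins two $c$-columns, where $c$ is the unit vector of that slot. Rows $0,\dots,i-1$ are single edges of length $0$. Every other row has two edges of length $P=M2^j+1$.
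\end{itemize}

\begin{lemma}\label{lem:links}
Two linked columns have a realization with contents $\xi$ and $\xi'$ exactly in the following cases. For a copy link, $\xi=\xi'$. For a test link, $\xi=\xi'$ and the nonzero terms $c_{ij}\xi_{ij}$ are not all equal. For a release link, $\xi$ and $\xi'$ agree outside the released slot.
\end{lemma}
\begin{proof}
Let $\Delta_h$ be the increment along row $h$. Then $\Delta_0=0$, and $\Delta_h-\Delta_{h-1}$ is the difference of the two values \eqref{eq:register} for register $h$.

In a copy or test link $|\Delta_h|\le pb$. Hence $|M\sum_j(\xi'_{hj}-\xi_{hj})2^j|\le3pb<M$ for every $h$, which forces $\xi=\xi'$. If $\xi=\xi'$, the required value of $\Delta_h$ is the sum of the $q_h$ nonzero terms $c_{ij}\xi_{ij}$ with $i\le h$. A copy link can always realize this. A test link can do so exactly if $|\Delta_p|\le q_p-2$.

In a release link $\Delta_h\in\{0,\pm2P\}$, and these three values have the distinct residues $0,\pm2$ modulo $M$. For $h\ne i$ we have $\Delta_h\equiv\Delta_{h-1}\pmod M$, so $\Delta_h=\Delta_{h-1}$ and register $h$ is unchanged. Further, $\Delta_i\equiv\xi'_{ij}-\xi_{ij}\pmod M$ gives $\Delta_i=(\xi'_{ij}-\xi_{ij})P$, so the other slots of register $i$ are unchanged. Conversely, giving rows $i,\dots,p$ this increment realizes the link.
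\end{proof}

A \emph{strip} starts with a plain column and is extended by operations, each ending in a new plain column. To \emph{test} $c$, we append a test link, a $c$-column, a copy link, and a plain column. To \emph{release} a slot, we append a copy link, two columns joined by a release link, another copy link, and a plain column. A strip is a subdivision of a grid with $p+1$ rows. Since realizations can be translated, it is realizable exactly if contents can be chosen that satisfy all its links.

\begin{proof}[of Lemma~\ref{lem:sat}]
We may assume that no clause is empty or contains a variable twice. Add a new variable $z$ positively to every clause and to every bag. Then $F$ is satisfiable if and only if some assignment gives every new clause both a true and a false literal. Indeed, such an assignment can be complemented to make $z$ false.

Let $p=k-1$ and $b=\lceil(w+2)/p\rceil$, and scan the bags in order. When a variable appears, give it a slot not held by another variable of the bag and release that slot. For each clause, at some bag containing its variables, test the vector $c$ that is $1$ on the slots of its positive literals, $-1$ on those of its negative literals, and $0$ elsewhere. A slot keeps its content between two releases. By Lemma~\ref{lem:links}, the strip is realizable exactly if $F$ is satisfiable. It has polynomially many edges, each of length at most $M2^b+1$.
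\end{proof}

\section{From \LR\ to Planarity Testing}

The tendril of order $0$ is a single edge. For $m\ge1$ we define a tendril together with a path between its poles, its \emph{spine}, and a standard embedding with angles.

\paragraph{The rectilinear tendril.}
The spine is $v_0v_1\dots v_{4m+1}$. For $i\in[4m]$ add a 4-cycle $v_ia_ic_ib_i$. For $i\in[4m-1]$ add the edge $b_ia_{i+1}$, which closes the 4-cycle $v_ib_ia_{i+1}v_{i+1}$. The bags
\[ \dots,\ \{v_i,a_i,c_i\},\ \{v_i,c_i,b_i\},\ \{v_i,b_i,v_{i+1}\},\ \{b_i,v_{i+1},a_{i+1}\},\ \dots \]
together with $\{v_0,v_1\}$ and $\{v_{4m},v_{4m+1}\}$ give the promised path decomposition.

Embed the tendril so that these 4-cycles are faces with all angles $1$ and the order at $v_i$ is $v_{i-1},a_i,b_i,v_{i+1}$. One side of the tendril is the spine, with turn $1$ at each inner vertex. The other side has turn $1$ at $v_1$ and $v_{4m}$, turn $-1$ at $a_1$, at $b_{4m}$ and at every $c_i$, and turn $0$ elsewhere.

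\paragraph{The upward tendril.}
The spine is $s\,r_0r_1\dots r_{2m+1}\,t$, with arcs from $s$ to $r_0$ and from $r_{2m+1}$ to $t$. For $i\in[2m+1]$, direct $r_{i-1}r_i$ from the even to the odd index, and add a directed path with the same tail and head through a new vertex $l_i$. For $i\in[2m]$, add $l_il_{i+1}$, directed from the odd to the even index. The tendril is acyclic. Without its poles it is the square of the path $r_0l_1r_1l_2\dots r_{2m+1}$, which gives the promised path decomposition. It replaces an arc from $s$ to $t$.

Embed it so that its triangles are faces with angles $0,2,0$. The angle $2$ is at $l_i$ in $r_{i-1}l_ir_i$ and at $l_{i+1}$ in $l_ir_il_{i+1}$. The outer angles are then $4$ at $r_1,\dots,r_{2m}$, they are $0$ at $l_2,\dots,l_{2m+1}$, and they are $2$ at $l_1$ and on both sides of $r_0$ and $r_{2m+1}$. All of them are admissible.

\medskip
In both cases the inner faces have turn $4$, and the two sides have turns $4m$ and $-4m$. Mirroring exchanges the sides.

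\begin{lemma}\label{lem:spine}
Let $G$ be as in Lemma~\ref{lem:tendril}, and consider a tendril of order $m$ that replaces an edge on a cycle of $H$. In every rectilinear (upward) planar drawing of $G$, its spine has turn within $8$ of $4m$ or of $-4m$.
\end{lemma}
\begin{proof}
Let $m\ge1$. In a rectilinear drawing every 4-cycle is a rectangle. So at $v_i$, the edge to $v_{i+1}$ is opposite the edge to $a_i$, and the edge to $v_{i-1}$ is opposite the edge to $b_i$. Moreover, $b_i$ and $a_{i+1}$ lie on the same side of $v_iv_{i+1}$. Hence the spine turns by a right angle in the same direction at all $4m$ inner vertices.

In the upward case, the tendril together with a path around the rest of the cycle is a subdivision of the square of a path with its two ends joined. That graph is triconnected. By Whitney's theorem, all triangles are faces of the corresponding subdrawing, and they lie on the same side of the spine. At most one of them is the outer face, and the others have angles $0,2,0$. So at all but at most two of $r_1,\dots,r_{2m}$, the large angle lies on the side away from the triangles. Each exception changes the turn by $4$, and the turns at $r_0$ and $r_{2m+1}$ are $0$.
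\end{proof}

\begin{proof}[of Lemma~\ref{lem:tendril}]
Let $\Lambda=4|E(H)|$. Given a realization $x$, take a valid shape of $H$ and insert the standard embeddings. Mirror them so that the face containing the dart from $u$ to $v$ gains turn $4\Lambda(x(v)-x(u))$. These gains cancel around every face, so the resulting shape of $G$ is valid.

Conversely, take a drawing of $G$. Orient each edge $e$ that lies on a cycle of $H$ so that its spine has turn within $8$ of $4\Lambda\ell(e)$, and orient the bridges arbitrarily. Consider a cycle of $H$ with $q$ edges, and let $D$ be the total length of its forward edges minus that of its backward edges. Its spines form a cycle of turn $\pm4$, to which each vertex of $H$ contributes at most $2$ in absolute value. Thus $4\Lambda|D|\le4+10q<4\Lambda$, and $D=0$. As this holds for all cycles, the signed lengths are the increments of a realization.
\end{proof}

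\section{From Shapes to Tables}

\subsection{Potentials}

\begin{proof}[of Lemma~\ref{lem:potential}]
Choose a dart $d_0$ of the outer face and a spanning tree rooted at the vertex that $d_0$ leaves. Mark $d_0$ and, at every other vertex, the dart towards its parent. Let $[d]$ be $1$ if $d$ is marked and $0$ otherwise. For a dart $d$ at $v$, let $\alpha(d)\in[0,4]$ be the total angle from the marked dart at $v$ to $d$. Given $\varphi$, put
\[ \theta(d)=\alpha(d)-\varphi(v),\qquad g(d)=2+\theta(\bar d)-\theta(d)-4[d]. \]
A corner $(d,d')$ has angle $\theta(d')-\theta(d)+4[d']$. Therefore the turn of a face is the sum of $g$ over its darts, and a segment $d_1,\dots,d_m$ has turn
\begin{equation}\label{eq:segment}
\theta(d_1)-\theta(\bar d_m)+\textstyle\sum_{i=1}^m g(d_i)-2+4[d_1].
\end{equation}

Choose $\varphi$ from the root downwards so that $g$ vanishes on all marked darts other than $d_0$. Let $g'$ be $g$ with $4$ added at $d_0$. Then $g'(d)+g'(\bar d)$ is $0$ for tree edges and $4$ for all other edges. In particular, $g'$ vanishes on the tree. Also, $g'$ sums to $4$ over every inner face.

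The non-tree edges form a spanning tree of the dual, which we root at the outer face. By induction from its leaves, $g'$ is $4$ on the dart at which an inner face meets its parent, and $0$ on all other darts. So $g$ is nonzero on just one dart of each face, where it is $\pm4$. Now \eqref{eq:segment} differs from $\varphi(v)-\varphi(u)$ by at most $4+4+2$. The bound by distances follows because a single dart is a segment of turn $0$.
\end{proof}

\subsection{Few mixed corners}

\begin{proof}[of Lemma~\ref{lem:mixed}]
In the rectilinear case the degrees are at most four and there is nothing to prove. In the upward case, cut the cyclic order at each vertex at its corners of positive angle. This leaves at most two \emph{lists}, one of outgoing and one of incoming edges. The partition of the darts into lists does not depend on the shape.

Order all darts, first by list and then by edge. The \emph{code} of a dart is the number of smaller darts that come after it in its list. Choose a valid shape whose sequence of codes, read from the smallest dart to the largest, is lexicographically minimum. The \emph{key} of a block of consecutive darts in a list is its smallest dart. We use the following immediate fact.
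\begin{itemize}
\item[$(*)$] If a block $F$ is exchanged with the block $F'$ right after it, then the smallest dart whose code changes is the larger of the two keys. Its code decreases exactly if $\key F>\key F'$.
\end{itemize}

\paragraph{Rings.}
Fix an interval $A$ and let $X=\partial A$. The mixed corners cut the cyclic orders at the vertices of $X$ into \emph{fans}, which lie alternately in $A$ and outside $A$. There are as many fans as mixed corners. The mixed corners also cut the faces that contain them into segments. Each of these leads from the first dart of a fan to the last dart of a fan of the same kind. This defines a permutation of the fans, whose cycles we call \emph{rings}. A ring with one fan is a \emph{loop}, and one with two fans is a \emph{band}.

To picture the rings, move each fan to a new vertex, joined to the old one by a new edge, its \emph{stalk}. After deleting $X$, each ring bounds a face of some component $K$. Its \emph{inside} is $K$ together with everything drawn in the other faces of $K$. Distinct rings with fans at a common vertex have disjoint insides, since each lies in the face of the other that contains this vertex. So at most $|X|$ rings have the outer face inside.

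Call a ring \emph{thin} if the outer face is not inside and all corners in or next to its fans have angle $0$. Every vertex has at most two corners of positive angle, so at most $5|X|$ rings are not thin. Take the inside of a thin ring with $j$ fans. Replace each of the ring's stalks by a corner of angle $4$, and contract all other stalks. We obtain a connected plane graph with angle sum $4$ at each vertex, whose faces, apart from the one bounded by the ring, are inner faces of $G$. By \eqref{eq:total} and Euler's formula, the remaining face has turn $-4$. Hence
\begin{equation}\label{eq:ring}
\text{the segments of a thin ring with $j$ fans have total turn } 2j-4 .
\end{equation}

\paragraph{There are few loops.}
By \eqref{eq:ring}, the segment of a thin loop $F$ has turn $-2$, which cancels the turn of one corner of angle $0$. So moving $F$ to any position in its list keeps the shape valid. In its list, $F$ has a predecessor and a successor, both of the other kind. By $(*)$ and minimality, $\key F$ is larger than the predecessor and smaller than every dart after $F$.

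If $F$ were outside $A$, its key would lie between two darts of $A$ in the same list, which is impossible for an interval. If a list contained two thin loops $F,F'$ in $A$, in this order, then the predecessor of $F'$ would be a dart outside $A$ between $\key F$ and $\key F'$, which is also impossible. So each list contains at most one thin loop, and there are at most $7|X|$ loops in total.

\paragraph{Most fans lie in bands.}
Place a point next to each ring and lead its stalks along the ring to that point. This gives a plane bipartite graph between $X$ and the rings, with one edge per fan. Its facial walks correspond to the faces of $G$ that contain mixed corners. Let $j$ denote the number of fans of a ring, and $h\ge2$ the even number of mixed corners of such a face. Euler's formula, applied to each component, gives
\[ \sum_{\text{rings}}(j/2-1)+\sum_{\text{faces}}(h/2-1)\le|X| . \]
Only loops contribute negative terms. So the rings with $j\ge3$ contain $\Oh(|X|)$ fans, and the faces with $h\ge4$ contain $\Oh(|X|)$ mixed corners.

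Call a fan \emph{regular} if it belongs to a thin band and both mixed corners next to it lie in inner faces with $h=2$. All but $\Oh(|X|)$ fans are regular. It therefore suffices to show that no six consecutive fans at a vertex are regular.

\paragraph{There are no long sequences of bands.}
Otherwise there are consecutive regular fans $F_1,\dots,F_5$ with $F_1,F_3,F_5$ in $A$. Let $F_i'$ be the other fan of the band of $F_i$. The face between $F_i$ and $F_{i+1}$ has only two mixed corners, so $F'_{i+1}$ immediately precedes $F'_i$. The ten fans are distinct: from $F'_i=F_j$ with $i<j$ we would get $F'_{i+1}=F_{j-1}$, and so on, ending with a loop or with two adjacent fans of the same kind. As all corners involved have angle $0$, each of the two \emph{sides} $F_1,\dots,F_5$ and $F'_5,\dots,F'_1$ lies within one list.

By \eqref{eq:ring}, the two segments of each band have opposite turns. So do the two segments of the face between consecutive bands, because its two mixed corners already contribute turn $4$. Hence the five segments from $F_i$ to $F'_i$ have equal turns, and so do the five segments back. Exchanging two consecutive bands, on both sides at once, therefore keeps the shape valid.

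For two consecutive bands, take on each side the larger of their keys, and call the side where this dart is smaller \emph{decisive}. By $(*)$ and minimality, the two keys on the decisive side increase along the list. Consequently, if one side is decisive for both pairs that contain band $i$, then on this side the key of band $i$ lies between the keys of its neighbors. This cannot happen for $i\in\{2,4\}$, since $A$ is an interval.

If the two sides lie in different lists, the earlier list is always decisive, a contradiction. So they lie in one list. If band $2$ or $4$ had a key larger than the darts of $A$ in this list, the side of its smaller key would be decisive for both its pairs. Thus all keys of bands $2$ and $4$ are smaller than the darts of $A$ in the list. But then the side of the smaller key of band $3$ is decisive for both its pairs, and this key exceeds the keys of both neighbors. This is the final contradiction.
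\end{proof}

\subsection{Sketches and tables}\label{app:tables}

A \emph{composition} of $G$ is a rooted binary tree whose leaves are the edges of $G$. We identify each node with the set of edges below it, and we only use compositions in which all nodes have boundary size at most $k+1$. Every node is an interval in the left-to-right order of the leaves. So if $G$ is a yes-instance, Lemma~\ref{lem:mixed} gives a valid shape in which every node has at most $c_0(k+1)$ mixed corners. Fix such a shape, called the \emph{witness}, and a potential $\varphi^*$ for it.

A \emph{partial shape} of a node $A$ is a set of corners with admissible angles between darts of $A$. At each vertex of $A$ outside $\partial A$, they link the darts into one cycle of total angle $4$. At each vertex of $\partial A$, they link the darts of $A$ into disjoint paths, again called fans, each of total angle at most $4$. Following the corners yields closed faces and open segments between fans. We require that every closed face has turn $\pm4$, that at most one has turn $-4$, and that there are at most $c_0(k+1)$ fans.

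The witness restricts to a partial shape of every node. A partial shape of $E(G)$ with a face of turn $-4$ is a valid shape. The \emph{sketch} of a partial shape records the following.
\begin{itemize}
\item For each fan: its vertex, its total angle, and the directions of its first and last edges if $G$ is directed.
\item For each open segment: its two fans and its turn.
\item Whether a closed face of turn $-4$ is present.
\end{itemize}
Let $A$ have children $A_1,A_2$. Partial shapes of the children are combined by adding corners, each from the end of a fan of one child to the start of a fan of the other. The two sketches and the added corners determine whether the result is a partial shape of $A$, and they determine its sketch.

Given $\varphi\colon\partial A\to\Z$, we \emph{reduce} a sketch by subtracting $\varphi(v)-\varphi(u)$ from the turn of each segment from $u$ to $v$. We keep only reduced sketches whose turns lie in $[-10,10]$, and their number depends only on $k$. A \emph{record} of $A$ is a pair $(\varphi,\rho)$, with $\varphi$ taken up to an additive constant, such that some partial shape of $A$ has reduced sketch $\rho$ with respect to $\varphi$. By Lemma~\ref{lem:potential}, the witness and $\varphi^*$ give a record of every node. A \emph{table} of $A$ is any set of records that, if $G$ is a yes-instance, contains this one. A table of the root decides the instance. A single edge has $\Oh(1)$ records.

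When segments are concatenated, the subtracted terms telescope. So for $\varphi$ defined on $\partial A_1\cup\partial A_2$, the set $\rho_1\oplus\rho_2$ of reduced sketches obtainable from reduced sketches $\rho_1$ and $\rho_2$ does not depend on $\varphi$. From tables $T_1,T_2$ of the children we thus obtain a table of $A$ by the \emph{join}
\[ \{(\varphi|_{\partial A},\rho):\ (\varphi|_{\partial A_1},\rho_1)\in T_1,\ (\varphi|_{\partial A_2},\rho_2)\in T_2,\ \rho\in\rho_1\oplus\rho_2\}. \]
Here $\varphi$ need only range over a family that contains $\varphi^*$. In particular, we may impose $|\varphi(u)-\varphi(v)|\le10D$ whenever $u$ and $v$ are known to have distance at most $D$.

\section{From Tables to the Algorithm}

In this appendix $\Oh(\cdot)$ hides factors depending on $k$ and $\varepsilon$. The composition is the one implicitly defined by the joins that we perform. It does not depend on the contents of the tables.

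\subsection{Splitting a bag}

\begin{lemma}\label{lem:split}
Consider a planar bipartite graph between a set $B$ of $k+1\ge5$ vertices and a set of \emph{parts}, none of which is adjacent to all of $B$. Then there are distinct $a,b\in B$ and a set $R\subseteq B\setminus\{a,b\}$ of size $r_k$ such that no part is adjacent to $a$, to $b$, and to a vertex of $R$.
\end{lemma}
\begin{proof}
Call a subset of $B$ \emph{covered} if some part is adjacent to all of it. We need a pair that lies in $r_k$ uncovered triples.

We first find one uncovered triple. If there is none, a minimal uncovered set $Y$ has at least four vertices. For each $y\in Y$ some part $D_y$ is adjacent to $Y-y$ but not to $y$. If $|Y|\ge5$, we obtain $K_{5,5}$ minus a perfect matching, which has too many edges to be planar. So $Y=\{y_1,y_2,y_3,y_4\}$, and $Y$ forms a cube with the parts $D_y$. A fifth vertex $z\in B$ lies in a face of the cube, say in $y_1D_{y_3}y_2D_{y_4}$. No part on or inside this face is adjacent to both $y_3$ and $y_4$. So $\{z,y_3,y_4\}$ is uncovered, a contradiction.

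It remains to find a pair in at least $|B|/30-4$ uncovered triples. Discard the parts with fewer than three neighbors. If none is left, any pair works. Otherwise let $D_1$ be a part whose neighborhood $N$ has maximum size $m$. By Euler's formula there are fewer than $6|B|$ edges, so some $a\in B$ has degree at most five. If $m\le|B|/10$, this $a$ and any $b$ lie in at least $|B|/2-2$ uncovered triples.

Let $m>|B|/10$, and now choose $a\in B\setminus N$. For any $b\ne a$, at most two parts are adjacent to $a$, to $b$, and to a vertex of $N-b$. Indeed, three such parts would give a $K_{3,3}$ after contracting $N-b$ into $D_1$. If every part adjacent to $a$ has at most $m/3$ neighbors in $N$, then $a$ and any $b$ lie in at least $m/3-1$ uncovered triples.

Otherwise some part $D_2$ adjacent to $a$ shares a set $I$ of more than $m/3$ neighbors with $D_1$. Choose $b$ not adjacent to $D_2$. A part adjacent to $a$ and $b$ differs from $D_1$ and $D_2$, so it has at most two neighbors in $I$, again because there is no $K_{3,3}$. As at most two such parts meet $I$, the pair $a,b$ lies in at least $m/3-4$ uncovered triples.
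\end{proof}

\subsection{Triconnected components}

We use three known facts about chordal graphs. A component $C$ of $H-S$ is \emph{full} if $N(C)=S$, and $S$ is a \emph{minimal separator} if it has two full components.
\begin{itemize}
\item In a chordal graph, every full component of a clique $S$ contains a vertex adjacent to all of $S$.
\item If $H'$ is an inclusion-minimal chordal supergraph of $H$ and $S$ is a minimal separator of $H'$, then $S$ has the same full components in $H$ as in $H'$~\cite{PS97,BT01}.
\item If $H$ has treewidth at most $k$, such an $H'$ with cliques of size at most $k+1$ can be found in quadratic time~\cite{Bod96,BHT01}.
\end{itemize}

\begin{lemma}\label{lem:rigid}
Let $k\ge3$, and let $H$ be a triconnected planar graph of treewidth at most $k$ with an edge $e^*$. Suppose that $H-e^*$ represents a subgraph of $G$ as follows. Its vertices are vertices of $G$, and its edges $e$ represent disjoint edge sets of $G$. The set of $e$ comes with a table, has the two ends of $e$ as its boundary, and connects them by a path of length $\ell(e)\ge1$. The union of these sets has the ends of $e^*$ as its boundary. Then a table of the union can be computed in time $\Oh(W^{k-1+\delta_k+\varepsilon})$, where $W=\sum_{e\ne e^*}\ell(e)$.
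\end{lemma}
\begin{proof}
We identify edges of $H-e^*$ with the sets they represent. Any two vertices of $H$ have distance at most $W$ in $G$.

\paragraph{The decomposition.}
Compute $H'$ as above. We build a rooted tree whose nodes $t$ carry a connected vertex set $C_t$ with neighborhood $S_t$, where $S_t$ is a clique of $H'$. At the root, $S_t$ consists of the ends of $e^*$ and $C_t$ of all other vertices. The bag $B_t$ is a maximal clique of $H'$ with $S_t\subsetneq B_t\subseteq S_t\cup C_t$, which exists by the first fact. The children of $t$ carry the components of $H'[C_t\setminus B_t]$.

For such a component $C$, the first fact and the maximality of $B_t$ give $N_{H'}(C)\subsetneq B_t$. So $N_{H'}(C)$ is a minimal separator of $H'$, whose second full component contains the rest of $B_t$. By the second fact, both components are connected in $H$ and have the same neighborhood there. This neighborhood has at least three vertices, as $H$ is triconnected. The tree has $\Oh(W)$ nodes and is built in time $\Oh(W^2)$.

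Let $A_t$ be the set of edges with an end in $C_t$. It is the disjoint union of the following \emph{parts}: the sets $A_{t'}$ of the children, which are \emph{attached} to $S_{t'}$, and the edges of $A_t$ inside $B_t$, which are attached to their ends. We add a \emph{parent part} attached to $S_t$. It is given by a second full component of $S_t$, or by $e^*$ at the root.

Contracting the components and subdividing the single edges shows that the attachments form a planar bipartite graph. No part is attached to all of $B_t$. There are $\Oh(1)$ parts, because any three vertices share at most two. We compute a table of $A_t$ by joining its parts, and we have to bound the cost.

\paragraph{Bags contain close vertices.}
The \emph{heavy} child of $t$ is a child $t'$ for which $A_{t'}$ has the largest total length. Let $L_t=A_t\setminus A_{t'}$, or $L_t=A_t$ for a leaf. Whenever we move from a non-heavy child to its parent, the total length at least doubles. So every edge lies in $\Oh(\log W)$ of the sets $L_t$. The \emph{clusters} of a vertex set with respect to an edge set are its classes under connectivity by these edges.

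We claim that for each $t$ there is $j\le k+1$ such that $B_t$ has at most $k-1$ clusters with respect to $L_{t_0}\cup\dots\cup L_{t_j}$. Here $t_0=t$, and $t_{i+1}$ is the heavy child of $t_i$.

Call $t$ \emph{pure} if $B_t$ has at least $k$ clusters with respect to $L_t$. A leaf has one cluster and is not pure. Let $t$ be pure, with heavy child $t'$. Every vertex of the nonempty set $B_t\setminus S_{t'}$ is attached to a part in $L_t$, and every part connects its attachments. Hence $|B_t|=k+1$, and all parts in $L_t$ have the same two attachments. So $L_t$ is a single edge $xy$, where we may take $x\notin S_{t'}$. A vertex of $B_t\setminus S_{t'}$ cannot lie in $C_t$, as it would then have degree one. Since $xy$ has an end in $C_t$, we get $y\in C_t$ and $S_{t'}=B_t-x$.

Suppose that $t_0,\dots,t_{k+1}$ are all pure, with edges $x_iy_i$. For $i\ge1$ we have $|S_{t_i}|=k$ and $S_{t_{i+1}}=S_{t_i}-x_i+y_i$. The $x_i$ are distinct, and so are the $y_i$. The $k+1$ vertices $x_1,\dots,x_{k+1}$ cannot all lie in $S_{t_1}$, so $x_j=y_i$ for some $i<j$. All edges at this vertex lie in $L_{t_i}\cup\dots\cup L_{t_j}$. It thus has degree two, a contradiction.

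So let $j\le k+1$ be minimal with $t_j$ not pure. If $j\ge1$, the edges $x_iy_i$ with $i<j$ connect every vertex of $B_t$ to $S_{t_j}\subseteq B_{t_j}$. This proves the claim. Let $s_t\le W$ be the total length of $L_{t_0}\cup\dots\cup L_{t_j}$. Vertices in one cluster have distance at most $s_t$, and
\begin{equation}\label{eq:sum}
\textstyle\sum_t s_t=\Oh(W\log W).
\end{equation}

\paragraph{The joins at one node.}
Write $s=s_t$. We only consider functions $\varphi$ that differ by at most $10s$ within a cluster and by at most $10W$ overall. Up to an additive constant, there are $\Oh(W^{k-2}s)$ of them on any $k$ or fewer vertices of $B_t$, and $\Oh(W^{k-2}s^2)$ on all of $B_t$. Tables are stored in search trees, and we absorb logarithmic factors into $\varepsilon$. We show that $t$ can be processed in time
\begin{equation}\label{eq:node}
\Oh(W^{k-2+\varepsilon}s^{1+\delta_k}).
\end{equation}
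If $|B_t|\le k$ or $k=3$, it suffices to enumerate all $\varphi$.

Otherwise apply Lemma~\ref{lem:split}. The parts fall into three groups whose attachments avoid $Y_1$, $Y_2$ and $Y_3$, respectively, where these sets are $\{a\}$, $\{b\}$ and $R$ in some order. Choose the order so that the third group contains the parent part. Let $U_1$ and $U_2$ be the unions of the first two groups.

The joins that form $U_i$ involve only $B_t\setminus Y_i$. The boundary of $U_1\cup U_2$ avoids $Y_3$, and so do all joins that afterwards add the parts of the third group. All these joins involve at most $k$ vertices and are done by enumeration. It remains to join $U_1$ with $U_2$, if both are nonempty.

Fix $z\in B_t\setminus(Y_1\cup Y_2\cup Y_3)$ and normalize $\varphi(z)=0$. Partition $\Z$ into intervals of $s$ integers, and call a choice of one interval for each vertex of $B_t-z$ a \emph{tile}. As there are at most $k-1$ clusters, the relevant functions lie in $\Oh((W/s)^{k-2})$ tiles.

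Within a tile, enumerate the $s^{k-2-r_k}$ values of $\varphi$ outside $Y_1\cup Y_2\cup Y_3$, as well as the pair of reduced sketches. The table of $U_2$ becomes a Boolean matrix indexed by the values on $Y_1$ and $Y_3$. The table of $U_1$ becomes one indexed by the values on $Y_3$ and $Y_2$. Their Boolean product gives the join. Its dimensions are $s,s,s^{r_k}$ in some order, so a tile costs $\Oh(s^{k-2-r_k+\omega(1,1,r_k)+\varepsilon})=\Oh(s^{k-1+\delta_k+\varepsilon})$ operations. This proves \eqref{eq:node}.

Finally, $s_t^{1+\delta_k}\le W^{\delta_k}s_t$. Summing \eqref{eq:node} with the help of \eqref{eq:sum} and rescaling $\varepsilon$ proves the lemma.
\end{proof}

\subsection{General graphs}

\begin{proof}[of Lemma~\ref{lem:algo}]
Reject if $G$ is not planar. Root the block-cut tree at a vertex and process the blocks bottom-up. For each block we compute a table of its edges and of all edges below it. This set has only the parent vertex of the block in its boundary.

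Consider a block. For each vertex $u$ other than its parent vertex, join the sets of the child blocks at $u$ to one edge of the block at $u$. From now on, that edge stands for the enlarged set. Each of these joins takes constant time, since it involves only two adjacent vertices. The final joins at the root vertex also take constant time each. This settles blocks that are single edges.

For any other block, compute in linear time its SPQR-tree~\cite{GM00}, rooted at an edge incident to the parent vertex. Each node $\mu$ below the root represents a set of edges whose boundary consists of two poles. The set is a single edge, or a series (S), parallel (P), or rigid (R) composition of the children of $\mu$. In the rigid case, the children and an edge $e^*$ between the poles form a triconnected minor of $G$. No S-node is a child of an S-node.

Let $\ell(\mu)$ be the distance between the poles within the set of $\mu$. For a node that is not a single edge, let $W(\mu)$ be the sum of $\ell$ over its children. For S-nodes, $\ell(\mu)=W(\mu)$. For P- and R-nodes, $\ell(\mu)\le W(\mu)/2$, because the children form two edge-disjoint paths between the poles.

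The sum of $W(\mu)-\ell(\mu)$ over these nodes telescopes and is at most the number of edges. Hence $W(\mu)$ sums to $\Oh(n)$ over the P- and R-nodes of all blocks. The value $W(\mu)=\ell(\mu)$ of an S-node is a summand of $W$ at its parent, unless the parent is the root. So $\sum_\mu W(\mu)=\Oh(n)$ over all nodes.

We store the table of $\mu$ as an array indexed by the reduced sketch and by the potential difference between the poles, restricted to $[-10\ell(\mu),10\ell(\mu)]$.
\begin{itemize}
\item At a P-node, join the children one at a time. Each join costs $\Oh(\ell(\mu))$, for a total of $\Oh(W(\mu))$.
\item At an S-node, join the children along a balanced binary tree. Potential differences add up, so each join consists of $\Oh(1)$ Boolean convolutions. With the fast Fourier transform, the total is $\Oh(W(\mu)\log^2n)$.
\item At an R-node, Lemma~\ref{lem:rigid} gives time $\Oh(W(\mu)^{k-1+\delta_k+\varepsilon})$. Such nodes do not occur for $k=2$.
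\end{itemize}
The last join, with the root edge, takes constant time. Summing over all nodes gives the stated bounds.
\end{proof}

\section{Pathwidth and Completeness}\label{app:classes}

We now prove Theorem~\ref{th:classes}.

\paragraph{From planarity testing to satisfiability.}
Fix $k$ and compute a path decomposition of width $k$ in linear time~\cite{Bod96}. Assign each edge to a bag containing its ends, and order the edges accordingly. The prefixes $A_i=\{e_1,\dots,e_i\}$ and the single edges form a composition as in Appendix~\ref{app:tables}.

Encode a potential in $[-10n,10n]$ for every vertex by $\log_2n+\Oh(1)$ Boolean variables. Encode a reduced sketch for every edge and every prefix by a number of variables depending only on $k$. We impose three kinds of constraints.
\begin{itemize}
\item The sketch of each edge forms a record with the potentials of its ends.
\item For $i\ge2$, the sketches satisfy $\rho(A_i)\in\rho(A_{i-1})\oplus\rho(\{e_i\})$.
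\item The sketch of $E(G)$ has a face of turn $-4$.
\end{itemize}
By Appendix~\ref{app:tables}, they are satisfiable exactly if $G$ is a yes-instance. Listing the forbidden assignments gives a CNF formula of size $\Oh(n^3\log n)$ with a path decomposition of width $(k+1)\log_2n+\Oh(1)$, where the constants depend on $k$.

Hence for every $\varepsilon>0$ there is $c_\varepsilon$, independent of $k$, such that $\epw(k)\le(\sigma+\varepsilon)(k+1)+c_\varepsilon$. Together with \eqref{eq:lower}, this shows $\epw(k)/k\to\sigma$.

\paragraph{Membership.}
Components can be treated one at a time, as connectivity is decidable in logarithmic space~\cite{Rei08}. Assign each edge to the first bag that contains its ends, and traverse the given decomposition depth-first. At each node, merge the edge sets of its children and its own edges one by one. Every set formed has its boundary in a bag, so this is a composition.

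The machine guesses a sketch for each edge and the corners added in each merge, and it checks the conditions of Appendix~\ref{app:tables}. An unreduced sketch takes $\Oh(k\log n)$ bits. The sketches of unfinished ancestors are kept on the stack, and for a path decomposition no stack is needed. This gives membership in XALP and in XNLP, respectively.

\paragraph{Hardness.}
Take an instance of \textsc{Binary CSP} with a rooted binary tree decomposition of width $k$. Encode each variable by $b$ bits, where $b\ge1$ is minimal such that $2^b$ is at least every domain size. Write one clause for each forbidden bit string and for each forbidden pair, and add the variable $z$ as in Appendix~\ref{app:sat}.

Let $\kappa=k+2$ and $p=2\kappa+1$. Give $z$ a slot in register $\kappa$, and give each CSP variable one of the registers $1,\dots,\kappa-1$, distinct within each bag. For every node $t$, build a strip that performs the following operations.
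\begin{enumerate}
\item It releases the slots of the variables that are new in $t$.
\item It tests the clauses whose variables lie in the bag of $t$.
\item For each $i\in[\kappa]$, it forces register $\kappa+1+i$ to equal register $i$. Equality of two slots is a test with coefficients $1$ and $-1$.
\end{enumerate}
For $0\le i\le\kappa$, use an edge of length $0$ to join junction $i$ of the last column of $t$ to junction $i$ of the first column of its first child. Likewise join junction $\kappa+1+i$ to junction $i$ of the second child. By \eqref{eq:register}, these edges pass the content of the bag to both children. So the resulting graph $H$ is realizable exactly if the CSP instance has a solution.

The graph $H$ has a rectilinear drawing with horizontal rows and vertical columns. Indeed, we show by induction that for any prescribed heights of rows $0,\dots,\kappa$ of $t$, its subtree can be drawn between the height of row $0$ and an arbitrarily small distance below row $\kappa$. Place the other rows of $t$ just below row $\kappa$. Then draw the two subtrees to the right of the strip, in disjoint ranges of heights. Directing all edges rightwards and downwards and rotating gives an upward planar drawing, so Lemma~\ref{lem:tendril} applies to both problems.

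All lengths are polynomial. Sweeping each strip column by column gives a tree decomposition of width $\Oh(k)$ of the final graph, and a path decomposition if the input has one. The register of a variable can be recomputed by walking down from the root while storing only a permutation of the current bag. Everything else requires a constant number of counters. The reduction therefore runs in space $f(k)+\Oh(\log n)$, which completes the proof of Theorem~\ref{th:classes}.

\end{document}
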